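\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}

\title{Quantum isomorphic strongly regular graphs\\ from the $E_8$ lattice modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of Schmidt's theorem that the orthogonality graph of the $120$ root lines of $E_8$ and the complement of a rank $4$ graph of Brouwer, Ivanov and Klin are quantum isomorphic, non-isomorphic strongly regular graphs. We place the vertices of both graphs in the $E_8$ lattice modulo $2$. The quantum isomorphism is then given by addition: its nonzero entries are the projections onto the root lines $x+s$, where $x$ is a vertex of the first graph and $s$ is a vertex of the second. The proof needs no Pauli matrices and no tables.
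\end{abstract}

\section{Introduction}

Quantum isomorphism is a relaxation of graph isomorphism due to Atserias et al.\ \cite{AMRSSV}. It arose from a nonlocal game, and it amounts to replacing the permutation matrix that intertwines two adjacency matrices by a quantum permutation matrix in the sense of Wang \cite{Wang}. By a theorem of Man\v{c}inska and Roberson \cite{MR}, two graphs are quantum isomorphic exactly when counting homomorphisms from planar graphs cannot tell them apart.

The first quantum isomorphic, non-isomorphic graphs came from linear constraint systems \cite{AMRSSV}. Musto, Reutter and Verdon \cite{MRV} explained them through groups of central type, and Hadamard graphs provide further examples \cite{CM,Gromada}. The first strongly regular pair was found by Schmidt \cite[Theorem 3.13]{Schmidt}. It has parameters $(120,63,30,36)$ and consists of the orthogonality graph $G_{E_8}$ of the root lines of $E_8$ and the complement of a graph $\Gamma_1$ of Brouwer, Ivanov and Klin \cite{BIK}. Schmidt lets tensor products of Pauli matrices act on the root lines and tabulates the $15$ orbits and their stabilizers. From these tables he derives a transitivity property on pairs of vertices and a quantum isomorphism onto an auxiliary graph, which depends on a choice of orbit representatives. The tables are used again to identify that graph with $\overline{\Gamma}_1$. Green and Xu \cite{GX} have since realized $\overline{\Gamma}_1$ on orthogonal sets of roots, and Cossidente et al.\ \cite{CDMPS} proved non-isomorphism for an infinite family of cospectral pairs containing this one. We are not aware of a second proof of the quantum isomorphism.

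In this article, we will prove Schmidt's theorem by linear algebra over $\F_2$. We label the vertices of both graphs by pairs $(p,a)\in\F_2^4\times\F_2^4$ with $p\neq0$, where $p\cdot a=1$ for $G_{E_8}$ and $p\cdot a=0$ for $\overline{\Gamma}_1$. Writing $P_x$ for the projection onto the root line labelled $x$, the quantum isomorphism is
\[
u_{(p,a),(q,c)}=\begin{cases}P_{(p,a+c)}&\text{if }p=q,\\ 0&\text{otherwise.}\end{cases}
\]
In other words, we add vertices within each of the $15$ fibres $\{p\}\times\F_2^4$. Adjacency in both graphs is read off from one bilinear form, so the verification comes down to the single identity \eqref{key}. The Pauli group, the two tables, the transitivity on pairs and the auxiliary graph all drop out. We also prove the strong regularity of both graphs and the bound on independent sets of $G_{E_8}$, which are quoted in \cite{Schmidt}. Apart from textbook algebra, we only assume that the $E_8$ lattice is even and unimodular.

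Several ingredients are known. The model of $G_{E_8}$ over $\F_2$ is classical, see \cite[Section 10.39]{BVM}. Leung et al.\ \cite{LMMOR} used it to partition the root lines into $15$ orthogonal frames (by a spread, rather than by our fibres) and to bound the independence number. Our model of $\Gamma_1$ is the quadric with a hole of \cite{BIK}, which we derive from the definition used in \cite{Schmidt} through the Klein correspondence and the classical isomorphism $\GL_4(\F_2)\cong A_8$. The shape of $u$, with $15$ diagonal blocks of projections onto root lines, is Schmidt's. The idea of adding solutions of a linear system to solutions of its homogenization comes from \cite{AMRSSV}. Our contribution is the observation that this idea applies directly to the two models over $\F_2$.

Section \ref{secprelim} contains the definitions and two standard lemmas. In Section \ref{secpair}, we label the vertices of $G_{E_8}$, then those of $\Gamma_1$, and finally prove the theorem.

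\section{Preliminaries}\label{secprelim}

All graphs are finite and simple. We write $x\sim y$ for adjacency, $A_G$ for the adjacency matrix of $G$ and $\overline{G}$ for its complement. The identity matrix and the all-ones matrix are $I$ and $J$.

\begin{definition}
A graph $G$ on $n$ vertices is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if every vertex has $k$ neighbors, and two distinct vertices have $\lambda$ or $\mu$ common neighbors according as they are adjacent or not. Equivalently,
\begin{equation}\label{srg}
A_G^2=kI+\lambda A_G+\mu(J-I-A_G).
\end{equation}
\end{definition}

\begin{definition}[\cite{Wang,AMRSSV,LMR}]
A \emph{quantum permutation matrix} is a square matrix of projections in a nonzero unital $C^*$-algebra in which every row and every column sums to $1$. Graphs $G_1$ and $G_2$ are \emph{quantum isomorphic} if $A_{G_1}u=uA_{G_2}$ for some quantum permutation matrix $u$.
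\end{definition}

We will use the following well-known criterion, see \cite{AMRSSV,LMR}.

\begin{lemma}\label{criterion}
Let $u$ be a quantum permutation matrix indexed by $V(G_1)\times V(G_2)$. Suppose that whenever $u_{xs}u_{yt}\neq0$, we have $x\sim y$ if and only if $s\sim t$. Then $G_1$ and $G_2$ are quantum isomorphic. If moreover $G_1$ is strongly regular, then so is $G_2$, with the same parameters.
\end{lemma}

\begin{proof}
Since $\sum_s u_{xs}=1=\sum_y u_{yt}$, we have
\[
(A_{G_1}u-uA_{G_2})_{xt}=\sum_{y,s}\bigl((A_{G_1})_{xy}-(A_{G_2})_{st}\bigr)u_{xs}u_{yt}=0.
\]
Projections with sum $1$ are mutually orthogonal, so $u$ is unitary. As $Ju=uJ$, conjugation by $u$ carries equation \eqref{srg} for $G_1$ to the same equation for $G_2$.
\end{proof}

A quadratic form $Q$ on an $\F_2$-vector space $W$ has the bilinear \emph{polar form} $B(x,y)=Q(x+y)+Q(x)+Q(y)$. We call $Q$ \emph{nondegenerate} if $B$ is. A subspace on which $Q$ vanishes is \emph{totally singular}. It lies in its own orthogonal space, so for nondegenerate $Q$ its dimension is at most $\frac12\dim W$.

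\begin{lemma}\label{coordinates}
Let $Q$ be nondegenerate, let $\dim W=2m$ and let $S$ be a totally singular subspace of dimension $m$. Then $W$ can be identified linearly with $\F_2^m\times\F_2^m$ so that $Q(p,a)=p\cdot a$ and $S=\{0\}\times\F_2^m$.
\end{lemma}

\begin{proof}
Extend a basis $s_1,\dots,s_m$ of $S$ to a symplectic basis $r_1,\dots,r_m,s_1,\dots,s_m$ of $W$, and replace each $r_i$ by $r_i+Q(r_i)s_i$. The new basis is still symplectic and $Q$ vanishes on each of its vectors, so it gives the required coordinates.
\end{proof}

\section{The pair of strongly regular graphs over $\F_2$}\label{secpair}

From now on, $Q$ and $B$ denote the forms on $\F_2^4\times\F_2^4$ given by
\[
Q(p,a)=p\cdot a,\qquad B\bigl((p,a),(q,b)\bigr)=p\cdot b+q\cdot a.
\]
For $\varepsilon\in\F_2$, we put
\[
X_\varepsilon=\{(p,a)\in\F_2^4\times\F_2^4\mid p\neq0,\ p\cdot a=\varepsilon\}.
\]
Each of the $15$ values of $p$ allows $8$ values of $a$, so $|X_0|=|X_1|=120$.

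\subsection[The orthogonality graph]{The orthogonality graph of the root lines}

The $E_8$ lattice is
\[
\Lambda=\Bigl\{v\in\Z^8\cup(\Z+\tfrac12)^8\Bigm|\sum\nolimits_i v_i\in2\Z\Bigr\}.
\]
It is even and unimodular \cite[Chapter 4, Section 8.1]{CS}. Its \emph{roots}, the vectors of squared length $2$, are the $112$ vectors $\pm e_i\pm e_j$ with $i<j$ and the $128$ vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs.

\begin{definition}\label{defE8}
The vertices of $G_{E_8}$ are the $120$ lines in $\R^8$ spanned by roots. Two lines are adjacent if they are orthogonal.
\end{definition}

\begin{lemma}\label{labelE8}
The vertices of $G_{E_8}$ can be labelled bijectively by $X_1$ so that distinct $x,y\in X_1$ are adjacent if and only if $B(x,y)=0$.
\end{lemma}

\begin{proof}
The space $\Lambda/2\Lambda\cong\F_2^8$ carries the quadratic form $\frac12\langle v,v\rangle\bmod2$. Its polar form $\langle v,w\rangle\bmod2$ is nondegenerate because $\Lambda$ is unimodular. The lattice vectors
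\[
2e_1,\qquad e_1+e_2+e_3+e_4,\qquad e_1+e_2+e_5+e_6,\qquad e_1+e_3+e_5+e_7
\]
have squared length $4$ and even inner products, so their classes span a totally singular subspace. These classes are independent. Indeed, all coordinates of a vector in $2\Lambda$ have the same parity, so comparing coordinates $4,6,7$ with coordinate $8$ excludes the last three vectors from any relation, and $2e_1\notin2\Lambda$. Lemma \ref{coordinates} therefore identifies $\Lambda/2\Lambda$ with $(\F_2^4\times\F_2^4,Q)$.

Label the line through a root $r$ by the common class of $r$ and $-r$, which lies in $X_1$. For roots $r'\neq\pm r$, the Cauchy--Schwarz inequality gives $\langle r,r'\rangle\in\{0,\pm1\}$. Hence $r$ and $r'$ are orthogonal if and only if their inner product is even. Moreover $0<\|r-r'\|^2\leq6$, whereas nonzero vectors of $2\Lambda$ have squared length at least $8$. So the $120$ lines receive distinct labels, which exhaust $X_1$.
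\end{proof}

The known properties of $G_{E_8}$ that we need follow quickly from this labelling.

\begin{lemma}\label{propE8}
The graph $G_{E_8}$ is strongly regular with parameters $(120,63,30,36)$ and has no independent set of size $9$.
\end{lemma}

\begin{proof}
Summing over $z\in\F_2^4\times\F_2^4$, we have $\sum_z(-1)^{Q(z)}=136-120=16$. Thus, for $w\neq0$,
\[
\sum_{z\in X_1}(-1)^{B(z,w)}=\sum_z\frac{1-(-1)^{Q(z)}}{2}(-1)^{B(z,w)}=-\frac12\sum_z(-1)^{Q(z+w)+Q(w)}=-8(-1)^{Q(w)}.
\]
Let $x,y\in X_1$ be distinct, so that $Q(x+y)=B(x,y)$. Taking $w=x,y,x+y$, we find $\frac12(120+8)=64$ elements $z\in X_1$ with $B(z,x)=0$, and $\frac14(120+8+8-8(-1)^{B(x,y)})$ with $B(z,x)=B(z,y)=0$. The first count includes $x$, and the second includes $x$ and $y$ exactly when $x\sim y$. This gives $k=63$, $\lambda=32-2$ and $\mu=36$.

Suppose that $x_1,\dots,x_9\in X_1$ satisfy $B(x_i,x_j)=1$ for all $i\neq j$. As the dimension is $8$, we have $\sum_{i\in T}x_i=0$ for some nonempty $T$. Pairing this relation with $x_j$ shows that $|T|$ is odd if $j\in T$, and even if $j\notin T$. So $T$ contains all nine indices. But $Q(x_1+\dots+x_9)=9+\binom92=1$ in $\F_2$, a contradiction.
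\end{proof}

\subsection[The rank 4 graph]{The rank $4$ graph as a quadric with a hole}

Let $V\cong\F_2^6$ be the space of even weight vectors in $\F_2^8$ modulo the all-ones vector. The \emph{folded halved $8$-cube graph} has vertex set $V$, with $v\sim w$ if $v+w$ has a representative of weight $2$. The extended Hamming code, taken modulo the all-ones vector, is an independent set of size $8$. The translations and the even coordinate permutations generate a group $\Z_2^6\rtimes A_8$ of automorphisms.

\begin{definition}[\cite{BIK}, as stated in \cite{Schmidt}]\label{defGamma}
Fix an orbit $\mathcal O$ of $\Z_2^6\rtimes A_8$ on the independent sets of size $8$ in the folded halved $8$-cube graph. The graph $\Gamma_1$ has vertex set $\mathcal O$, and $C,D\in\mathcal O$ are adjacent if $|C\cap D|=2$.
\end{definition}

The next lemma holds for every choice of $\mathcal O$.

\begin{lemma}\label{labelGamma}
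The vertices of $\overline{\Gamma}_1$ can be labelled bijectively by $X_0$ so that distinct $s=(p,c)$ and $t=(q,d)$ are adjacent in $\overline{\Gamma}_1$ if and only if $p=q$ or $B(s,t)=1$.
\end{lemma}

\begin{proof}
The quadratic form $Q_V(v)=\frac12\wt(v)\bmod2$ on $V$ is nondegenerate, its polar form being the dot product, and $v\sim w$ means $Q_V(v+w)=1$. Choose $S\in\mathcal O$ with $0\in S$. Both $Q_V$ and its polar form vanish on $S$, so the span of $S$ is totally singular. It has at most $8$ elements and hence equals $S$. Apply Lemma \ref{coordinates}, and regard the six coordinates as the entries $((m_{12},m_{13},m_{14}),(m_{34},m_{24},m_{23}))$ of an alternating $4\times4$ matrix $M$ over $\F_2$, that is, a symmetric matrix with zero diagonal. The determinant is the square of the Pfaffian, so
\[
Q_V(M)=m_{12}m_{34}+m_{13}m_{24}+m_{14}m_{23}=\det M.
\]
We give the label $(p,c)\in X_0$ to the set
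\[
C(p,c)=\{M\in V\mid Mp=c\}.
\]
Note that $S=C((1,0,0,0),0)$.

We first compute the intersections. The alternating form $(v,w)\mapsto v\cdot Mw$ is determined by its values on the six pairs of vectors from any basis of $\F_2^4$, and these values are arbitrary. In a basis containing $p$, the condition $Mp=c$ prescribes three of the values, while the remaining equation $p\cdot Mp=p\cdot c$ reads $0=0$. So for fixed $p$, the sets $C(p,c)$ are the $8$ cosets of the $3$-dimensional subspace $C(p,0)$. For $p\neq q$, take a basis containing $p$ and $q$. The conditions $Mp=c$ and $Mq=d$ prescribe five of the six values. Only the value on $\{p,q\}$ is prescribed twice, as $q\cdot c$ and as $p\cdot d$. Thus $C(p,c)\cap C(q,d)$ has two elements if $p\cdot d+q\cdot c=0$, and is empty otherwise. The $120$ sets are therefore distinct and obey the stated adjacency rule.

It remains to show that they form the orbit $\mathcal O$. For $g\in\GL_4(\F_2)$, the map $M\mapsto g^{\mathsf T}Mg$ preserves $Q_V=\det$ and sends $C(p,0)$ to $C(g^{-1}p,0)$. So these maps are distinct, and they form a group $H$ of isometries of $V$ that permutes the subspaces $C(p,0)$ transitively. Now the $28$ vectors with $Q_V=1$ span $V$. They correspond to the edges of $K_8$, and two distinct edges have dot product $1$ if and only if they meet. An isometry must permute the eight stars of $K_8$, these being the only sets of seven pairwise meeting edges. Since each edge is the intersection of two stars, the isometry is a coordinate permutation. Hence $H$ is a subgroup of $S_8$ of order $15\cdot14\cdot12\cdot8=8!/2$, that is, $H=A_8$. So the orbit of $S$ consists of all cosets of the subspaces $C(p,0)$, as required.
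\end{proof}

\subsection[The quantum isomorphism]{The quantum isomorphism given by addition}

We can now prove Schmidt's theorem.

\begin{theorem}\label{main}
The graphs $G_{E_8}$ and $\overline{\Gamma}_1$ are quantum isomorphic, by a quantum permutation matrix with entries in $M_8(\C)$. They are not isomorphic, and both are strongly regular with parameters $(120,63,30,36)$.
\end{theorem}

\begin{proof}
Label the vertices by $X_1$ and $X_0$ as in Lemmas \ref{labelE8} and \ref{labelGamma}. For $x\in X_1$, let $P_x\in M_8(\R)\subseteq M_8(\C)$ be the orthogonal projection onto the root line labelled $x$. For $(p,a)\in X_1$ and $(q,c)\in X_0$, put
\[
u_{(p,a),(q,c)}=\begin{cases}P_{(p,a+c)}&\text{if }p=q,\\ 0&\text{otherwise.}\end{cases}
\]
This makes sense because $p\cdot(a+c)=1$ when $p=q$. For fixed $p$, the eight root lines $(p,a)$ are mutually orthogonal, since $B((p,a),(p,b))=1+1=0$. Their projections thus sum to $1$. A row or column of $u$ whose index has first coordinate $p$ contains each of these eight projections once and is zero elsewhere. So $u$ is a quantum permutation matrix.

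Suppose that $u_{xs}u_{yt}\neq0$. Then we can write $x=(p,a)$, $s=(p,c)$, $y=(q,b)$, $t=(q,d)$, and the root lines $(p,a+c)$ and $(q,b+d)$ are not orthogonal. If $p=q$, this forces $a+c=b+d$, so
\[
x\sim y\iff a\neq b\iff c\neq d\iff s\sim t.
\]
If $p\neq q$, Lemma \ref{labelE8} gives
\begin{equation}\label{key}
1=p\cdot(b+d)+q\cdot(a+c)=B(x,y)+B(s,t),
\end{equation}
so
\[
x\sim y\iff B(x,y)=0\iff B(s,t)=1\iff s\sim t.
\]
By Lemmas \ref{criterion} and \ref{propE8}, the graphs are quantum isomorphic and strongly regular with the stated parameters.

Finally, the $15$ vertices $(p,0)$ form an independent set in $\overline{\Gamma}_1$. By Lemma \ref{propE8}, there is no such set in $G_{E_8}$, so the graphs are not isomorphic.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] Since $u$ is block diagonal, we may restrict $p$ to any set of at least $9$ nonzero vectors. The same proof shows that the two induced subgraphs are quantum isomorphic and non-isomorphic, as observed in \cite[Remark 3.14]{Schmidt}.
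\item[(ii)] The connection with \cite{AMRSSV} is as follows. Take variables $z_{pq}$ for $p,q\in\F_2^4$ with $p\neq0$, and the equations
\[
z_{p,q+r}=z_{pq}+z_{pr},\qquad z_{pp}=1,\qquad z_{pq}+z_{qp}=1\quad(q\neq0,p).
\]
The vertices $(p,a)$ of $G_{E_8}$ are the solutions $z_{pq}=q\cdot a$ of the equations of the first two kinds for one value of $p$. Two vertices are adjacent if they disagree on a variable or together violate an equation of the third kind. The same recipe applied to the homogeneous system yields $\overline{\Gamma}_1$.
\end{itemize}
\end{remark}

\end{document}
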